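\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dia}{\pi_{\mathrm{dia}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Quadratic-form Optimal Transport without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Zhang proved that the diamond transport solves a family of quadratic-form optimal transport problems when both marginals are symmetric. They conjectured that, for general marginals, the solution still consists of four monotone pieces. We disprove this conjecture for every nonconstant cost in the family: there are marginals whose unique minimizer needs infinitely many pieces. For analytic costs, such as the Gaussian one, countably many pieces always suffice. For the $q$-rectangular costs with $1<q<2$, even countably many do not. We also show that, for atomless marginals, symmetry is necessary for the diamond transport to be optimal. Among the costs $|x-x'|^p|y-y'|^q$ with $p,q\in[1,2]$, four pieces suffice for all marginals exactly when $(p,q)$ is $(1,1)$, $(1,2)$ or $(2,1)$. If the first marginal is symmetric, they suffice exactly when $p\in\{1,2\}$.

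\smallskip
\noindent\textbf{MSC classification 2020}: 49Q22; 62H05
\end{abstract}

\section{Introduction}

Let $\Pi(\mu,\nu)$ be the set of couplings of two probability measures $\mu,\nu$ on $\R$. The quadratic-form optimal transport (QOT) problem of Wang and Zhang \cite{WZ25} is
\begin{align*}
\mbox{to minimize}\quad&\Q(\pi):=\iint c(x,y,x',y')\dd\pi(x,y)\dd\pi(x',y')\\
\mbox{subject to}\quad&\pi\in\Pi(\mu,\nu).
\end{align*}
Its most distinctive solution is the \emph{diamond transport} $\dia$. This is the law of $(Q_\mu(U_1),Q_\nu(U_2))$, where $Q_\mu,Q_\nu$ are the quantile functions and $(U_1,U_2)$ is uniform on $\{|u_1-1/2|+|u_2-1/2|=1/2\}$. It minimizes the rectangular cost $|x-x'||y-y'|$ for all integrable marginals \cite[Theorem 11]{WZ25}. The main theorem of that paper and its consequence \cite[Theorems 12 and 14]{WZ25} prove optimality of $\dia$ for the costs
\begin{equation}\label{eq:costs}
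\phi((x-x')^2)\,\phi((y-y')^2)\qquad\mbox{and}\qquad |x-x'|^q|y-y'|^q,\quad 1<q\le2,
\end{equation}
provided that \emph{both marginals are symmetric}. Here $\phi$ is completely monotone and $\phi'(u)+2u\phi''(u)\le0$ on the range of squared distances. We take this range to be an interval $(0,R^2]$, as in all the examples given there. The sequel \cite[Theorems 2--4]{WZ26} admits more costs, allows two different exponents and settles uniqueness, again for symmetric marginals.

\bigskip
\textbf{The four-piece conjecture.}
On numerical evidence, Wang and Zhang conjectured that without symmetry the minimizer for the first cost in \eqref{eq:costs} is still made of four comonotone or antimonotone pieces \cite[Appendix D(iv)(a)]{WZ25}. They also list the second cost with asymmetric marginals as unsolved. We know of no earlier progress on either question.

\bigskip
This paper determines how much of the diamond survives when symmetry is dropped. Section \ref{sec:frame} describes a class of costs that contains \eqref{eq:costs}, and Section \ref{sec:general} gives its general properties. Section \ref{sec:iff} turns the main theorem of \cite{WZ25} into an equivalence: for atomless marginals, $\dia$ is optimal if and only if both are symmetric. Section \ref{sec:four} proves the four-piece statement for $|x-x'||y-y'|^2$ with arbitrary marginals, and for two families of costs with only one symmetric marginal.

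Section \ref{sec:many} contains the main result. The four-piece statement fails for every nonconstant cost in \eqref{eq:costs}, and no bound on the number of pieces holds even among smooth positive densities. What replaces the number four depends on the smoothness of the cost at distance zero. For the $q$-rectangular costs:
\begin{itemize}
\item if $q=1$, four pieces suffice, by \cite{WZ25};
\item if $1<q<2$, countably many pieces do not always suffice;
\item if $q=2$, countably many always suffice, but finitely many do not.
\end{itemize}
The Gaussian cost behaves like $q=2$. Section \ref{sec:concl} lists what remains open, and the appendices contain the deferred proofs. Table \ref{tab} summarizes the results.

\begin{table}[t]
\centering\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c}
Cost $k(x-x')\,l(y-y')$&Marginals&Minimizer&Location\\\hline
$k,l$ analytic on $\R$&general&countably many pieces&Theorem \ref{thm:count}\\
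$k,l$ strictly convex&atomless&$\dia$ iff both symmetric&Theorem \ref{thm:iff}\\
$k=|t|$, $l=t^2$&general&four pieces&Theorem \ref{thm:square}\\
$k=|t|$ or $k=t^2$&$\mu$ symmetric&four pieces&Theorem \ref{thm:square}\\
$k,l$ strictly convex&suitable&finitely many do not suffice&Theorem \ref{thm:inf}\\
e.g.\ $k$ Gaussian or $|t|^p$, $1<p<2$&suitable, $\mu$ symmetric&any prescribed pattern&Theorem \ref{thm:pattern}\\
e.g.\ $k=l=|t|^q$, $1<q<2$&suitable&countably many do not suffice&Theorem \ref{thm:cantor}\\\hline
\end{tabular}
\caption{Results for profiles $k,l$ in the sense of Definition \ref{def:profile}.}\label{tab}
\end{table}

Several ingredients come from earlier work. The reduction of a convex QOT problem to a classic transport problem is from \cite{WZ25}. The passage to absolute values and the use of negative type appear in \cite{WZ26}. The local argument in Theorem \ref{thm:count} is the one-dimensional case of that of McCann, Pass and Warren \cite{MPW}. Our square couplings are modelled on square permutations \cite{MS,BS}, and the exclusion of three-point configurations in Section \ref{sec:four} is in the spirit of \cite{BJ}.

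\section{Framework}\label{sec:frame}

Fix $R>0$ and let $J=[-R/2,R/2]$. Marginals are supported in $J$ unless stated otherwise. Our costs are translation invariant, so a symmetric marginal may be assumed to be centred at $0$.

\begin{definition}\label{def:profile}
A \emph{profile} is a nonzero even continuous function $k:\R\to\R$ with $k(0)=0$ that is real-analytic on $(0,\infty)$, convex on $[-R,R]$, and conditionally negative definite. The last condition means that $\tilde k(x,x')=k(x)+k(x')-k(x-x')$ is a positive definite kernel on $\R$.
\end{definition}

For a profile, $\sqrt k$ is subadditive, so $k(t)=O(t^2)$ at infinity; see \cite{BCR} for this and the other standard facts on kernels used below. By analyticity, $k$ is strictly increasing on $[0,R]$. It is either a multiple of $|t|$ or strictly convex on $[-R,R]$, and in the latter case we call it \emph{strictly convex}. Throughout, $k$ and $l$ are profiles and
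$$c(x,y,x',y')=k(x-x')\,l(y-y').$$

\begin{example}\label{ex}
The function $|t|^p$ with $1\le p\le2$ is a profile for every $R$. If $\phi$ in \eqref{eq:costs} is nonconstant, then $k(t)=\phi(0)-\phi(t^2)$ is a strictly convex profile, by Schoenberg's theorem and the condition on $\phi''$. The cost with $l=k$ differs from the first cost in \eqref{eq:costs} by terms that depend only on the marginals. In \cite[Example 14]{WZ25}, the profiles $1-e^{-\alpha t^2}$ and $\beta^{-\gamma}-(\beta+t^2)^{-\gamma}$ are analytic on $\R$. The remaining one is $1-e^{-\alpha|t|^p}$ with $1<p<2$.
\end{example}

A set in $\R^2$ is \emph{increasing} (resp.\ \emph{decreasing}) if $(x-x')(y-y')\ge0$ (resp.\ $\le0$) for any two of its points. In either case it is \emph{monotone}, and so is its closure.

\begin{definition}
A coupling \emph{has $N$ pieces} if it is concentrated on a union of $N$ monotone sets. It is \emph{square} if, at each point of its support, one of the four open quadrants misses the support.
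\end{definition}

A square coupling has four pieces, one for each choice of empty quadrant. The diamond transport is square. Our positive results give square minimizers, while our counterexamples exclude the weaker property of having four pieces. In particular they exclude the couplings $\pi\ll\dia$, called diamond-type in \cite{WZ26}.

A coupling \emph{contains} a permutation $\tau$ of $\{1,\dots,n\}$ if its support has points $(x_j,y_j)$ with $x_1<\dots<x_n$ and with the $y_j$ distinct and ordered like the $\tau(j)$. This is a weakly open property. Let $\tau_n$ consist of $n$ decreasing blocks of length $n$, placed in increasing order. A monotone set holds at most $n$ of its $n^2$ points, so a coupling that contains $\tau_n$ needs at least $n$ pieces.

For a finite signed measure $\sigma$ on $J^2$, put
$$V_\sigma(x,y)=\int k(x-x')\,l(y-y')\dd\sigma(x',y'),\qquad D_\sigma=\partial_x\partial_yV_\sigma,$$
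the latter wherever it exists. We also write
$$K(x,a)=\tfrac12\big(k(x-a)+k(x+a)\big),\qquad L(y,b)=\tfrac12\big(l(y-b)+l(y+b)\big).$$
For $a\in J$, the function $K(\cdot,a)$ is even and convex on $J$. It is therefore nondecreasing in $|x|$, and strictly so if $k$ is strictly convex. The same applies to $L$. Horizontal and vertical lines are called rows and columns.

\section{General properties}\label{sec:general}

The first three results are elementary and are proved in Appendix \ref{app:A}.

\begin{proposition}\label{prop:lin}
The functional $\Q$ is convex on $\Pi(\mu,\nu)$, and
\begin{equation}\label{eq:lin}
\Q(\pi')\ge\Q(\pi)+2\int V_\pi\dd(\pi'-\pi),\qquad \pi,\pi'\in\Pi(\mu,\nu).
\end{equation}
A coupling $\pi$ is a minimizer if and only if it solves the classic transport problem with cost $V_\pi$.
\end{proposition}

If $\pi$ is a minimizer, Kantorovich duality \cite[Chapter 1]{San} gives continuous functions $\varphi,\psi$ on $J$ such that $\Phi(x,y):=V_\pi(x,y)-\varphi(x)-\psi(y)$ satisfies
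\begin{equation}\label{eq:dual}
\min_{y\in J}\Phi(x,y)=0\quad\mbox{for all }x\in J,\qquad \Phi=0\quad\mbox{on }\spt\pi.
\end{equation}
In particular,
\begin{equation}\label{eq:two}
V_\pi(x,y)+V_\pi(x',y')\le V_\pi(x,y')+V_\pi(x',y)\qquad\mbox{for }(x,y),(x',y')\in\spt\pi.
\end{equation}

\begin{proposition}\label{prop:stab}
\begin{enumerate}[(i)]
\item A weakly open set that contains all minimizers for $(\mu,\nu)$ contains all minimizers for all weakly nearby marginals.
\item Let $\pi_1,\pi_2,\dots$ be chosen recursively, each the unique minimizer for its own marginals. If every step is small enough in the weak topology, given the earlier choices, then $\pi_n$ converges to the unique minimizer for the limiting marginals.
\end{enumerate}
\end{proposition}

Our counterexamples are certified by a strict form of cyclical monotonicity.

\begin{definition}
A \emph{cycle} in a finite set $S\subseteq J^2$ is a list $(x_1,y_1),\dots,(x_r,y_r)$ of $r\ge2$ points of $S$ in distinct rows and distinct columns. Its \emph{gain} for a function $V$ is $\sum_i\big(V(x_i,y_{i+1})-V(x_i,y_i)\big)$, where $y_{r+1}=y_1$. The set $S$ is \emph{$V$-rigid} if every cycle in it has positive gain.
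\end{definition}

Rigidity passes to subsets and survives small uniform changes of $V$. We use the rearrangement inequality in two forms. First, suppose that $V(x,y)=f(x)g(y)$, and that along a cycle the values of $f$ are distinct and ordered oppositely to those of $g$. Then the gain is nonnegative, and it is positive unless $g$ is constant on the cycle. Second, if $\partial_x\partial_yV>0$ on a rectangle, then every finite strictly decreasing subset of the rectangle is $V$-rigid.

\begin{lemma}\label{lem:rigid}
\begin{enumerate}[(i)]
\item If $\pi$ has finite $V$-rigid support, then $\int V\dd(\pi'-\pi)>0$ for every $\pi'\ne\pi$ with the same marginals. If $V=V_\pi$, then $\pi$ is the unique QOT minimizer for its marginals.
\item Let $V$ be continuous, and let $S_0\cup T_0$ be $V$-rigid, where no row or column meets both $S_0$ and $T_0$. For each $n$ there is $\varepsilon>0$ with the following property. If $\|V'-V\|_\infty<\varepsilon$ and $T$ is a $V'$-rigid set of at most $n$ points, each within $\varepsilon$ of $T_0$, then $S_0\cup T$ is $V'$-rigid.
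\end{enumerate}
\end{lemma}

The following structure is present for all marginals.

\begin{theorem}\label{thm:count}
If $k,l$ are strictly convex, the support of every minimizer is Lebesgue-null. If they are also analytic on $\R$, every minimizer has countably many pieces.
\end{theorem}

\begin{proof}
On any $3\times3$ grid in $J^2$, take the second divided difference in $x$ and then in $y$. This annihilates $\varphi(x)+\psi(y)$. It is positive on each function $k(x-x')l(y-y')$, and hence on $V_\pi$. So $\{\Phi=0\}$ contains no such grid. A set of positive area does contain one, by Fubini's theorem applied to the cube of the length of its horizontal sections.

In the analytic case $D_\pi$ is analytic on $\R^2$, and it is not identically zero by the first paragraph. Near a point where $D_\pi\ne0$, the support is monotone by \eqref{eq:two}. Every zero of $D_\pi$ lies in $\{f=0,\ \nabla f\ne0\}$ for some partial derivative $f$ of $D_\pi$, possibly of order zero. These sets are covered by countably many graphs of analytic functions of $x$ or of $y$. Each such graph is a countable union of monotone arcs.
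\end{proof}

\section{The diamond transport and symmetry}\label{sec:iff}

\begin{theorem}\label{thm:iff}
Let $k,l$ be strictly convex and let $\mu,\nu$ be atomless. Then $\dia$ is a minimizer if and only if both $\mu$ and $\nu$ are symmetric.
\end{theorem}

\begin{proof}
Let $(X,Y)$ have law $\dia$ and write $V=V_{\dia}$. Sufficiency is the argument of \cite{WZ26}. For centred symmetric marginals, $V(x,y)=\E[K(x,|X|)L(y,|Y|)]$ is a supermodular function of $(|x|,|y|)$, and $|X|,|Y|$ are antimonotone. So Proposition \ref{prop:lin} applies.

Conversely, let $\dia$ be a minimizer. For $0<u<1/2$, put
$$x_-(u)=Q_\mu(u),\qquad x_+(u)=Q_\mu(1-u),\qquad y_\pm(u)=Q_\nu(1/2\pm u)=:m(u)\pm b(u).$$
Then $(X,Y)$ is distributed as $(x_\pm(U),y_\pm(U))$, with $U$ uniform on $(0,1/2)$ and two independent fair signs. The four functions are strictly monotone, and $b>0$. Let $E$ be the set of their common continuity points. Its complement is countable, and $(x_\pm(u),y_\pm(u))\in\spt\dia$ for $u\in E$ and all signs.

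Since $\mu$ is atomless, $\partial_xV(x,y)=\E[k'(x-X)l(y-Y)]$ is continuous. Apply \eqref{eq:two} to $(x_+(u),y_+(u))$ and $(x_+(v),y_-(v))$, divide by $x_+(v)-x_+(u)$, and let $v\to u$ within $E$ from either side. This gives
$$\partial_xV(x_+(u),y_+(u))=\partial_xV(x_+(u),y_-(u)),\qquad u\in E.$$
The same identity holds with $x_-$ in place of $x_+$. Subtracting the two and conditioning on $U$, we obtain
\begin{equation}\label{eq:mean}
\int_0^{1/2}w_u(v)\,\Gamma\big(m(u)-m(v),b(u),b(v)\big)\dd v=0,\qquad u\in E,
\end{equation}
where
\begin{align*}
w_u(v)&=\sum_\pm\big[k'(x_+(u)-x_\pm(v))-k'(x_-(u)-x_\pm(v))\big],\\
\Gamma(d,b,b')&=\frac1{2b}\int_{-b}^b\big[l'(d+t+b')+l'(d+t-b')\big]\dd t.
\end{align*}
Both are bounded. As $l'$ is odd, $\Gamma(0,b,b')=0$. As $l'$ is strictly increasing, $\Gamma$ increases in $d$, and for each $\eta>0$ it has a positive lower bound on $\{d\ge\eta\}$. Moreover, for fixed $b'>0$, $\Gamma\to0$ as $d\to0$, uniformly in $b$. This follows from the continuity of $l'$ away from $0$ when $b\le b'/2$, and from the Lipschitz continuity of $l$ otherwise.

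Suppose that $m$ is not constant on $E$. After reflecting $y$ if necessary, $M:=\sup_Em>\lim_{u\uparrow1/2}m(u)$. Choose $\eta>0$ and $u_0<1/2$ such that $m<M-2\eta$ on $(u_0,1/2)$. Take $u_n\in E$ with $m(u_n)\to M$, so that eventually $u_n\le u_0$. Then $x_+(u_n)-x_-(u_n)\ge x_+(u_0)-x_-(u_0)>0$, and the $w_{u_n}$ have a common positive lower bound by the strict convexity of $k$.

Thus the integrand in \eqref{eq:mean} at $u=u_n$ has nonnegative lower limit for almost every $v$, and positive lower limit for almost every $v>u_0$. This contradicts Fatou's lemma. Hence $m$ is constant on $E$, so $\nu$ is symmetric. Exchanging the coordinates shows that $\mu$ is symmetric.
\end{proof}

\section{Four-piece solutions}\label{sec:four}

\begin{theorem}\label{thm:square}
A square minimizer exists in each of the following cases:
\begin{enumerate}[(i)]
\item $k(t)=|t|$, $l(t)=t^2$, and $\mu,\nu$ are arbitrary;
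\item $k(t)=|t|$ or $k(t)=t^2$, $l$ is any profile, $\mu$ is symmetric, and $\nu$ is arbitrary.
\end{enumerate}
In case (i), every minimizer is square.
\end{theorem}

\begin{proof}
If $l$ is a multiple of $|t|$, case (ii) follows from the transpose of (i) or from \cite[Theorem 11]{WZ25}. So let $l$ be strictly convex. Let $\pi$ be a minimizer, $(X,Y)\sim\pi$ and $V=V_\pi$. In case (i), let $m$ be the largest median of $\mu$. In case (ii), let $m=0$ and take $\pi$ invariant under $x\mapsto-x$, which is possible by convexity.

We show that there are no three points $(x_i,y_i)\in\spt\pi$ with
\begin{equation}\label{eq:bad}
m\le x_0<x_1\le x_2\qquad\mbox{and}\qquad y_0\mbox{ strictly between }y_1\mbox{ and }y_2.
\end{equation}
Then every support point with $x\ge m$ has an empty quadrant on its right. By reflection, every support point with $x$ at most the smallest median (at most $0$ in case (ii)) has an empty quadrant on its left. These two half-planes cover the support.

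First let $k(t)=t^2$. Up to a function of $y$, we have $V(x,y)=x^2G(y)$, where $G(y)=\E[l(y-Y)]$ is strictly convex. Under \eqref{eq:bad}, the inequality \eqref{eq:two} gives $G(y_1),G(y_2)\le G(y_0)$, which is impossible.

Now let $k(t)=|t|$, and let $\Phi$ be as in \eqref{eq:dual}. For $m\le x<x'$, the function $\Phi(x',\cdot)-\Phi(x,\cdot)$ is convex, and strictly convex if $x\in\spt\mu$. In case (i), it is a quadratic with leading coefficient $\int_x^{x'}(2F_\mu-1)>0$, where $F_\mu$ is the distribution function. In case (ii), it equals $\E[(\max\{x',|X|\}-\max\{x,|X|\})\,l(\cdot-Y)]$ up to a constant.

We claim that
\begin{equation}\label{eq:quasi}
\Phi(x,y)\le\max\{\Phi(x_-,y),\Phi(x_+,y)\}\qquad\mbox{whenever }m\le x_-\le x\le x_+.
\end{equation}
Otherwise the leftmost maximizer $\bar x$ of $\Phi(\cdot,y)$ on $[x_-,x_+]$ may be taken interior, with $\Phi(\bar x,y)>\Phi(x_-,y)$. The set $Z=\{\Phi(\bar x,\cdot)=0\}$ is compact and nonempty. The convex function $\Phi(\bar x,\cdot)-\Phi(x_-,\cdot)$ is nonpositive on $Z$ and positive at $y$. So $y$ lies outside the convex hull of $Z$, say $y>\bar y:=\max Z$.

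By continuity of $\Phi$, every $(s,t)\in\spt\pi$ with $s$ near $\bar x$ has $t\le(y+\bar y)/2$, and thus $l(y-t)\ge l(\bar y-t)$. Therefore
$$F(x):=\Phi(x,y)-\Phi(x,\bar y)=\int|x-s|\big(l(y-t)-l(\bar y-t)\big)\dd\pi(s,t)+\mbox{const}$$
is convex near $\bar x$. But $F\le\Phi(\cdot,y)$ with equality at $\bar x$, so $F$ has a local maximum at $\bar x$ that is strict on the left. This contradiction proves \eqref{eq:quasi}.

Finally, assume \eqref{eq:bad} and put $\Delta=\Phi(x_1,\cdot)-\Phi(x_0,\cdot)$. By \eqref{eq:dual}, $\Delta(y_1)\le0\le\Delta(y_0)$. By \eqref{eq:quasi} and $\Phi(x_2,y_2)=0$, also $\Delta(y_2)\le0$. This contradicts the strict convexity of $\Delta$.
\end{proof}

\begin{remark}
For power costs, the existence statement holds for marginals on $\R$ with no moment condition. Project the marginals onto $[-n,n]$ and take square minimizers $\pi_n$. Projection does not increase the cost, so $\Q(\pi_n)\le\inf_{\Pi(\mu,\nu)}\Q$. A weak limit point of $\pi_n$ is a minimizer by lower semicontinuity. It is square, because failing to be square is a weakly open property.
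\end{remark}

\section{Minimizers with many pieces}\label{sec:many}

All three constructions start from a finitely supported diamond or half of one. They insert new atoms near a corner, where $D_\pi$ vanishes and does not dictate a direction of monotonicity.

\subsection{Failure of the four-piece conjecture}

\begin{theorem}\label{thm:inf}
Let $k,l$ be strictly convex. There are marginals whose unique minimizer is not concentrated on finitely many monotone sets. Moreover, for every $N$ there are marginals with smooth positive densities on $J$ for which no minimizer has $N$ pieces.
\end{theorem}

By Example \ref{ex}, this covers every nonconstant cost in \eqref{eq:costs}. It also shows that ``countably many'' in Theorem \ref{thm:count} cannot be improved.

\begin{proof}
Let $\pi$ be a probability measure with finite support in the interior of $J^2$. Call an interior point $z$ a \emph{seed} of $\pi$ if it shares no row or column with $\spt\pi$, the set $\spt\pi\cup\{z\}$ is $V_\pi$-rigid, and $D=D_\pi$, which is analytic near $z$, satisfies at $z$
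\begin{equation}\label{eq:seed}
D=0,\qquad D_x<0<D_y,\qquad D_{xx}+3sD_{xy}+s^2D_{yy}>0,\quad\mbox{where }s=-D_x/D_y.
\end{equation}

\emph{Step 1: an auxiliary function.} Fix $x^*,b_0\in(0,R/2)$ with $k''(x^*)>0$ and $l''(b_0)>0$. We claim that there are $0<a_1<\dots<a_r<x^*$ and $\theta_i\in\R$ such that $h=\sum_i\theta_ik'(\cdot-a_i)$ satisfies
$$h(x^*)=0,\qquad h'(x^*)=1,\qquad h''(x^*)\le0.$$
The attainable triples $(h,h',h'')(x^*)$ form the span $\Lambda$ of the vectors $(k',k'',k''')(t)$ with $0<t<x^*$. If $\Lambda=\R^3$, the claim is clear. Otherwise, by analyticity, $k'$ solves a homogeneous linear equation with constant coefficients and order at most two on $(0,\infty)$.

It solves none of first order: $k'(t)=Ce^{\rho t}$ would force $C,\rho>0$ by strict convexity, contradicting $k(t)=O(t^2)$. So $k'''=\lambda k''+\kappa k'$, the space $\Lambda$ is the plane defined by this equation, and $(0,1,\lambda)\in\Lambda$. Both characteristic roots occur in $k'$, so their real parts are nonpositive by the growth bound. Their sum is $\lambda$, and the claim follows.

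\emph{Step 2: a first seed.} Let $a_0=0$ and $z=(x^*,0)$, and choose $b_0>b_1>\dots>b_r>0$. By rearrangement, $\{(a_i,\pm b_i):0\le i\le r\}\cup\{z\}$ is rigid for $k(x)L(y,b_0)$. Put
$$\pi=\sum_{i=0}^r\frac{w_i}2\big(\delta_{(a_i,b_i)}+\delta_{(a_i,-b_i)}\big)+\varepsilon\sum_{i=1}^r\frac{\theta_i}{2l'(b_i)}\big(\delta_{(a_i,b_i)}-\delta_{(a_i,-b_i)}\big),$$
with positive weights $w_i$ that sum to $1$. If $w_0$ is close to $1$ and then $\varepsilon>0$ is small, $\pi$ is a probability measure and the same set is $V_\pi$-rigid. The first sum contributes an even function of $y$ to $V_\pi$, and the second an odd one. Hence, for $x$ near $x^*$,
$$D(x,0)=-\varepsilon h(x),\qquad D_y(x,0)=g(x):=\sum_{i=0}^rw_il''(b_i)k'(x-a_i),\qquad D_{yy}(x,0)=O(\varepsilon).$$
We have $g(x^*)>0$ and $g'(x^*)>0$. So $s=\varepsilon/g(x^*)$, and the last expression in \eqref{eq:seed} is at least $3\varepsilon g'(x^*)/g(x^*)-O(\varepsilon^3)>0$. Thus $z$ is a seed.

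\emph{Step 3: growing $\tau_n$ from a seed.} Let $z$ be a seed of $\pi$. Near $z$, the zero set of $D$ is a strictly increasing analytic arc with slope $s$ at $z$. Let $z'=z+(\Delta,\Delta')$ be a nearby point of the arc. Let $B$ be the rectangle with opposite corners $z,z'$, and let $\bar z$ be its centre. Taylor expansion at $\bar z$ gives
\begin{align*}
\frac1{|B|}\int_BD&=D(\bar z)+\tfrac1{24}\big(D_{xx}\Delta^2+D_{yy}\Delta'^2\big)+o(\Delta^2),\\
0=\tfrac12\big(D(z)+D(z')\big)&=D(\bar z)+\tfrac18\big(D_{xx}\Delta^2+2D_{xy}\Delta\Delta'+D_{yy}\Delta'^2\big)+o(\Delta^2).
\end{align*}
Since $\Delta'/\Delta\to s$, subtraction yields
$$\frac1{|B|}\int_BD=-\frac{\Delta^2}{12}\big(D_{xx}+3sD_{xy}+s^2D_{yy}\big)(z)+o(\Delta^2)<0.$$
The gain of the increasing pair $\{z,z'\}$ is $-\int_BD$, so this pair is $V_\pi$-rigid.

Apply Lemma \ref{lem:rigid}(ii) $n$ times with $T_0=\{z\}$. We obtain distinct points $z_1,\dots,z_n$ on the arc such that $\spt\pi\cup\{z,z_1,\dots,z_n\}$ is $V_\pi$-rigid, and each of these $n+1$ points is alone in its row and column. Arbitrarily near each $z_j$ there is a rectangle on which $D>0$. By the same lemma, we may replace $z_j$ by $n$ strictly decreasing points in such a rectangle. The resulting set $T$ of $n^2$ points forms the pattern $\tau_n$, and $\spt\pi\cup T\cup\{z\}$ is $V_\pi$-rigid.

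Let $\pi'=(1-\eta)\pi+\eta\upsilon$, where $\upsilon$ is uniform on $T$. As $\eta\downarrow0$, we have $V_{\pi'}\to V_\pi$ uniformly and $D_{\pi'}\to D_\pi$ in $C^2$ near $z$. So $D_{\pi'}$ has a zero that tends to $z$ and satisfies \eqref{eq:seed}. By Lemma \ref{lem:rigid}(ii), this zero is a seed of $\pi'$ when $\eta$ is small.

\emph{Step 4: the limit.} Iterating Step 3 gives measures $\pi_n\ge(1-\eta_n)\pi_{n-1}$ whose atoms contain $\tau_n$. Each is a unique minimizer by Lemma \ref{lem:rigid}(i). If $\eta_n$ decreases fast enough, Proposition \ref{prop:stab}(ii) shows that the limit is a unique minimizer. It keeps every atom of every $\pi_n$, so it contains every $\tau_n$. For the last assertion, apply Proposition \ref{prop:stab}(i) to the marginals of $\pi_{N+1}$ and the open set of couplings that contain $\tau_{N+1}$.
\end{proof}

\subsection{Arbitrary patterns with one symmetric marginal}

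For most profiles no pattern at all is forbidden, even if only one of the two symmetry assumptions is removed.

\begin{theorem}\label{thm:pattern}
Suppose that $k$ solves no nontrivial homogeneous linear differential equation with constant coefficients on $(0,\infty)$, and let $l$ be any profile. For every permutation $\tau$, there are marginals with smooth positive densities on $J$, with $\mu$ symmetric, such that every minimizer contains $\tau$.
\end{theorem}

Solutions of such equations extend to entire functions of exponential type. So the hypothesis holds for $|t|^p$ with $1<p<2$, and for the three profiles from \cite[Example 14]{WZ25}. The proof is in Appendix \ref{app:B}. We can now classify the mixed rectangular costs.

\begin{corollary}\label{cor}
Let $c=|x-x'|^p|y-y'|^q$ with $p,q\in[1,2]$.
\begin{enumerate}[(i)]
\item A four-piece minimizer exists for all $\mu,\nu$ if and only if $(p,q)\in\{(1,1),(1,2),(2,1)\}$.
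\item A four-piece minimizer exists for all symmetric $\mu$ and all $\nu$ if and only if $p\in\{1,2\}$.
\end{enumerate}
In the excluded cases, no finite number can replace four.
\end{corollary}

\begin{proof}
The positive cases follow from Theorem \ref{thm:square}, its transpose, and \cite[Theorem 11]{WZ25}. If $1<p<2$, apply Theorem \ref{thm:pattern} to $\tau_n$. For (i), use its transpose if $1<q<2$, and Theorem \ref{thm:inf} if $p=q=2$.
\end{proof}

\subsection{When countably many pieces do not suffice}

The next result shows that analyticity at the origin cannot be dropped from Theorem \ref{thm:count}.

\begin{theorem}\label{thm:cantor}
Suppose that $k'(t)\sim\alpha t^{p-1}$ as $t\downarrow0$ for some $\alpha>0$ and $p\in(1,2)$, and that $l'(0+)=0$. Then there are marginals whose unique minimizer is not concentrated on countably many monotone sets.
\end{theorem}

This applies to $|x-x'|^p|y-y'|^q$ with $1<p<2$ and $1<q\le2$, and to $e^{-\alpha(|x-x'|^p+|y-y'|^p)}$ with $1<p<2$. Theorems \ref{thm:count}, \ref{thm:inf} and \ref{thm:cantor} therefore decide, for the $q$-rectangular costs and for every cost in \cite[Example 14]{WZ25}, whether finitely or countably many pieces always suffice. The proof is in Appendix \ref{app:B}.

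\section{Conclusion}\label{sec:concl}

For atomless marginals, symmetry is exactly the condition under which the diamond transport minimizes the costs \eqref{eq:costs}. Without symmetry, the four-piece shape fails for all of them, although it persists for $|x-x'||y-y'|^2$. The following questions remain open.
\begin{enumerate}[(i)]
\item Does a shape condition on the marginals, such as log-concavity, restore four pieces?
\item Our smooth examples need a large finite number of pieces, while the examples that need infinitely many have atoms. Can the latter be made absolutely continuous?
\item For $1<q<2$, is the support of a minimizer always at most one-dimensional? We prove only that it has zero area.
\end{enumerate}

\appendix

\section{Omitted proofs of results from Section \ref{sec:general}}\label{app:A}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Let $\sigma=\pi'-\pi$, which has zero marginals. Expand
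$$c=\big(k(x)+k(x')-\tilde k(x,x')\big)\big(l(y)+l(y')-\tilde l(y,y')\big).$$
Every term except $\tilde k\tilde l$ omits one of the four variables, so it integrates to zero against $\sigma\otimes\sigma$. The kernel $\tilde k\tilde l$ is positive definite by the Schur product theorem, so $\Q(\sigma)\ge0$. All the assertions follow from
$$\Q(\pi+t\sigma)=\Q(\pi)+2t\int V_\pi\dd\sigma+t^2\Q(\sigma).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
The cost is continuous and $J^2$ is compact. So minimizers exist, and weak limits of minimizers are minimizers for the limiting marginals \cite[Propositions 2 and 3]{WZ25}. This gives (i) by compactness.

For (ii), fix a metric $d$ for weak convergence. By (i), there is $\varepsilon_n>0$ such that, whenever $d(\pi,\pi_n)\le\varepsilon_n$, all minimizers for the marginals of $\pi$ lie within $1/n$ of $\pi_n$. Require $d(\pi_m,\pi_{m+1})\le2^{-m}\min_{n\le m}\varepsilon_n$. The sequence then converges, and its limit lies within $\varepsilon_n$ of $\pi_n$ for every $n$. Hence every minimizer for the limiting marginals equals $\lim_n\pi_n$.
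\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
Let $\sigma\ne0$ be a finitely supported signed measure with zero marginals, whose negative part is carried by a $V$-rigid set $S$. Send flow $\sigma(\{(x,y)\})$ from column $x$ to row $y$, reversing the arrow when this number is negative. This is a circulation. Decomposing it into simple directed cycles writes $\sigma$ as a positive combination of measures $\sum_i(\delta_{(x_i,y_{i+1})}-\delta_{(x_i,y_i)})$ that come from cycles in $S$. Thus $\int V\dd\sigma>0$. Together with \eqref{eq:lin}, this proves (i).

If (ii) fails, there are functions $V'_m\to V$, sets $T_m$ approaching $T_0$, and cycles in $S_0\cup T_m$ with nonpositive $V'_m$-gain. Each of these cycles meets $S_0$, because $T_m$ is rigid. Along a subsequence the cycles have a fixed length, begin with a fixed point $(x_1,y_1)\in S_0$, and converge point by point. The associated signed measures converge to a measure $\sigma$ with zero marginals, with negative part carried by $S_0\cup T_0$, and with $\int V\dd\sigma\le0$. No other limit point shares a row or column with $(x_1,y_1)$, so $\sigma(\{(x_1,y_1)\})=-1$. This contradicts the first paragraph.
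\end{proof}

\section{Omitted proofs of results from Section \ref{sec:many}}\label{app:B}

\begin{proof}[Proof of Theorem \ref{thm:pattern}]
Let $\tau$ be a permutation of $\{1,\dots,n\}$, and put $\tau(0)=0$. The hypothesis implies that $k$ is strictly convex.

\emph{Step 1: interpolation.} The functions $K(\cdot,a)$ with $0<a<R/8$ span an infinite-dimensional space on $I=(R/4,R/2)$. Indeed, a finite-dimensional span would be closed under pointwise limits. It would then contain every $\partial_a^{2j}K(\cdot,0)=k^{(2j)}$, giving a differential equation on $I$ and hence on $(0,\infty)$. So there are points
$$0<a_1<\dots<a_{r-1}<R/8,\qquad a_r<x_0<x_1<\dots<x_n\ \mbox{ in }I,$$
such that $H=\sum_{i<r}\theta_iK(\cdot,a_i)$ can take arbitrary values at $a_r,x_0,\dots,x_n$. Let $\beta=l'(0+)$ and $G=K(\cdot,x_0)$. For a small $\zeta>0$, prescribe
$$H(a_r)=0,\qquad H(x_j)=\beta\big(G(x_j)-G(a_r)\big)-\zeta_j,\qquad\mbox{where }\zeta_j=\zeta\,(n+1-\tau(j)).$$

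\emph{Step 2: a rigid set.} For a measure $\rho$ on $[0,R/2]\times J$, let $\bar\rho$ be its symmetrization in $x$. Then $V_{\bar\rho}(x,y)=\int K(x,a)\,l(y-b)\dd\rho(a,b)$. Fix $R/2>b_1>\dots>b_r>0$, and for small $\varepsilon>0$ put
$$\rho=\sum_{i\le r}\tfrac12\big(\delta_{(a_i,b_i)}+\delta_{(a_i,-b_i)}\big)+\varepsilon\delta_{(x_0,0)}+\varepsilon\sum_{i<r}\frac{\theta_i}{2l'(b_i)}\big(\delta_{(a_i,b_i)}-\delta_{(a_i,-b_i)}\big).$$
Write $V=V_{\bar\rho}=V^0+\varepsilon V^1$, where $V^0=\sum_{i\le r}K(x,a_i)L(y,b_i)$. Let $S_0=\{(a_i,\pm b_i):i\le r\}$ and $T_0=\{(x_j,0):0\le j\le n\}$. We claim that $S_0\cup T_0$ is $V$-rigid for small $\varepsilon$.

Along any cycle, $x$ and $|y|$ are ordered in strictly opposite ways. By rearrangement, the $V^0$-gain is nonnegative, and it is positive unless $L(\cdot,b_r)$ is constant on the cycle. The exception arises only if $l(t)=\beta|t|$ and the cycle consists of one point $(a_r,\pm b_r)$ and one point $(x_j,0)$. In that case $V^1(x,y)=\beta G(x)|y|-H(x)y$ for $|y|\le b_r$. The $V^1$-gain is then $b_r\zeta_j$ or $b_r\big(2\beta(G(x_j)-G(a_r))-\zeta_j\big)$, and both are positive for small $\zeta$. This proves the claim, and we fix such an $\varepsilon$.

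\emph{Step 3: splitting the row.} The right derivative of $V(x_j,\cdot)$ at $0$ is
$$\varepsilon\big(\beta G(x_j)-H(x_j)\big)=\varepsilon\big(\beta G(a_r)+\zeta_j\big),$$
which is strictly decreasing in $\tau(j)$. By first-order expansion and rearrangement, the set $T=\{(x_j,\delta\tau(j)):0\le j\le n\}$ is $V$-rigid for small $\delta>0$. By Lemma \ref{lem:rigid}(ii), so is $S_0\cup T$. Add small masses to $\rho$ at the points of $T$ and normalize. The resulting measure $\rho'$ has support $S_0\cup T$, which is $V_\pi$-rigid for $\pi=\overline{\rho'}$.

Let $\pi'$ be a minimizer for the marginals of $\pi$. Since $V_\pi$ is even in $x$, the inequality \eqref{eq:lin} and Lemma \ref{lem:rigid}(i) show that the image of $\pi'$ under $(x,y)\mapsto(|x|,y)$ is $\rho'$. The first marginal of $\pi'$ charges each $x_j$, so $\pi'$ charges each $(x_j,\delta\tau(j))$. Thus every minimizer contains $\tau$. By Proposition \ref{prop:stab}(i), this persists when the marginals are replaced by nearby ones with smooth positive densities, and $\mu$ can be kept symmetric.
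\end{proof}

We turn to Theorem \ref{thm:cantor}. Under its hypotheses, $k$ and $l$ are strictly convex and $C^1$, with $k'(0)=l'(0)=0$. So every $D_\sigma$ is continuous, and an atom contributes nothing to $D_\sigma$ on its own row or column.

Call $(\pi,A)$ a \emph{marked configuration} if $\pi$ is a positive measure whose support $S$ is a finite $V_\pi$-rigid subset of the interior of $J^2$, each point of $A\subseteq S$ is the only point of $S$ in its row and in its column, and
\begin{enumerate}[({M}1)]
\item $D_\pi(a)=0$ and $\partial_yD_\pi(a)\ne0$ for every $a\in A$;
\item $\sigma\mapsto(D_\sigma(a))_{a\in A}$ maps the signed measures on $S\setminus A$ onto $\R^A$.
\end{enumerate}
Near $a\in A$, the restrictions of $D_\pi$ to the row and to the column of $a$ are analytic.

\begin{lemma}\label{lem:split}
Let $(\pi,A)$ be a marked configuration and let $z\in A$. There is a marked configuration $(\pi'',A\cup\{z'\})$, with $\pi''$ arbitrarily close to $\pi$ and $z'$ arbitrarily close to $z$, such that $z$ and $z'$ each carry half of the former mass of $z$ and the other marked masses are unchanged. The pair $\{z,z'\}$ can be made strictly increasing or strictly decreasing, as prescribed.
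\end{lemma}

\begin{proof}
Translate $z$ to $(0,0)$ and let $w$ be its mass. After reflecting $x$ if necessary, $\partial_yD_\pi(z)>0$. Then $P(y):=\partial_xV_\pi(0,y)$ has a strict local minimum at $0$. Choose small $b_1,b_2$ of opposite signs with
$$P(b_1)>P(b_2)>P(0).$$
The sign of $b_1$ is at our disposal. We next choose $(\sigma^0,t^0)$, $\lambda$ and $\delta$ in this order, each small given the earlier choices.

\emph{Step 1: two zeros in one row.} For $\lambda>0$, $t=(t_1,t_2)\in\R^2$ and a signed measure $\sigma$ on $S\setminus A$, put
$$\pi'=\pi+\tfrac w2\big(\delta_{(\lambda,0)}-\delta_{(0,0)}\big)+t_1\delta_{(-2\lambda,b_1)}+t_2\delta_{(-\lambda,b_2)}+\sigma.$$
On the row $y=0$, the atoms in $S\setminus\{z\}$ contribute to $D_{\pi'}$ a function that is Lipschitz near $x=0$. Since $\lambda=o(k'(\lambda))$, as $\lambda\downarrow0$ we have
\begin{equation}\label{eq:blow}
\frac{D_{\pi'}(\lambda\xi,0)-D_{\pi'}(0,0)}{k'(\lambda)}\to h_t(\xi)-h_t(0),
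\end{equation}
uniformly for $\xi\in[0,1]$ and bounded $(\sigma,t)$, where
$$h_t(\xi)=-t_1l'(b_1)(\xi+2)^{p-1}-t_2l'(b_2)(\xi+1)^{p-1}.$$
Consider the affine system in $(\sigma,t)$ given by
\begin{equation}\label{eq:sys}
D_{\pi'}(a)=0\quad(a\in A),\qquad \frac{D_{\pi'}(\lambda,0)-D_{\pi'}(0,0)}{k'(\lambda)}=0.
\end{equation}
By (M1) and \eqref{eq:blow}, its coefficients converge to those of the homogeneous system
$$D_\sigma(a)+\sum_{i=1}^2t_iD_{\delta_{(0,b_i)}}(a)=0\quad(a\in A),\qquad h_t(1)-h_t(0)=0.$$
This system has full row rank by (M2). Since $l'(b_1)l'(b_2)<0$, it has arbitrarily small solutions $(\sigma^0,t^0)$ with $t^0_1,t^0_2>0$. Fix one. For small $\lambda$, the system \eqref{eq:sys} then has full row rank, and it has a solution that tends to $(\sigma^0,t^0)$ as $\lambda\downarrow0$. We use this solution, for which $\pi'$ is a positive measure.

Let $h=h_{t^0}$. The function $(\xi+1)^{2-p}h'(\xi)$ is strictly decreasing if $b_1>0$ and strictly increasing if $b_1<0$. As $h(0)=h(1)$, the difference $h-h(0)$ has the sign of $b_1$ on $(0,1)$. By \eqref{eq:blow}, for small $\lambda$,
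\begin{equation}\label{eq:I}
W:=\int_0^\lambda D_{\pi'}(x,0)\dd x\quad\mbox{is nonzero and has the sign of }b_1.
\end{equation}

\emph{Step 2: rigidity.} For $|\xi|\le2$, we have $V_{\pi'}(\lambda\xi,y)=V_{\pi'}(0,y)+\lambda\big(\xi P(y)+e(\xi,y)\big)$. The error $e$ is uniformly small when $(\sigma^0,t^0)$ and $\lambda$ are small, because $k$ is $C^1$. By rearrangement, the set
$$\{(-2\lambda,b_1),\ (-\lambda,b_2),\ (0,0),\ (\lambda,0)\}$$
is $V_{\pi'}$-rigid. By Lemma \ref{lem:rigid}(ii) with $T_0=\{z\}$, so is $\spt\pi'$.

\emph{Step 3: separating the rows.} Move the atom at $(\lambda,0)$ to $z'=(\lambda,\delta)$, where $\delta b_1<0$. The conditions $D=0$ on $A\cup\{z'\}$ are a small perturbation of the full-rank system \eqref{eq:sys}. They can therefore be met after an $o(1)$ change of $(\sigma,t)$ as $\delta\to0$. Call the resulting measure $\pi''$. The full rank gives (M2). By \eqref{eq:I}, the gain of $\{z,z'\}$ is
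$$-\int_0^\delta\!\!\int_0^\lambda D_{\pi''}\dd x\dd y=-\delta\,(W+o(1))>0.$$
Lemma \ref{lem:rigid}(ii) with $T_0=\{(0,0),(\lambda,0)\}$ shows that $\spt\pi''$ is $V_{\pi''}$-rigid. The sign of $b_1$ determines the orientation of $\{z,z'\}$, so both orientations are available.

It remains to check that $\partial_yD_{\pi''}\ne0$ at the marked points. On $A\setminus\{z\}$, this derivative is close to its former value. At $z$ and $z'$, it equals a number close to $\partial_yD_\pi(z)$ plus the contribution $\mp\frac w2k'(\lambda)l''(|\delta|)$ of the other point of the pair. If $l''$ is bounded near $0$, this contribution is small for small $\lambda$. Otherwise we choose $\delta$ along a sequence on which $l''(|\delta|)\to\infty$. In both cases (M1) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cantor}]
Choose $x^*,b\in(0,R/2)$ with $l''(b)>0$, and let
$$\pi=\delta_{(0,b)}+\delta_{(0,-b)}+w\delta_{(x^*,0)},\qquad A=\{(x^*,0)\}.$$
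The support is rigid for $k(x)L(y,b)$, and hence for $V_\pi$ when $w>0$ is small. Since $D_\pi(x^*,y)=k'(x^*)\big(l'(y-b)+l'(y+b)\big)$, condition (M1) holds. Condition (M2) holds because $k'(x^*)l'(b)\ne0$.

Apply Lemma \ref{lem:split} to one marked atom at a time, generation by generation. Generation $n$ then has $2^n$ marked atoms, each of mass $2^{-n}w$. Make siblings increasing in odd generations and decreasing in even ones. When a pair is created, enclose its two points in small closed squares with disjoint projections on both axes, inside the square of their parent. Keep all later descendants in the interiors of these squares.

Take the steps small enough that the total masses converge and Proposition \ref{prop:stab}(ii) applies to the normalized measures. By Lemma \ref{lem:rigid}(i), the limit $\pi_\infty$ is, after normalization, the unique minimizer for its marginals. The marked parts converge to a measure $\omega\le\pi_\infty$ of mass $w$, which gives mass $2^{-n}w$ to each square of generation $n$.

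An increasing set meets at most one of two sibling squares in decreasing position, and vice versa. So a monotone set meets at most $2^n$ of the $4^n$ squares of generation $2n$, and its $\omega$-measure is at most $2^{-n}w$ for every $n$. Hence every countable union of monotone sets is $\omega$-null and cannot carry $\pi_\infty$.
\end{proof}

\end{document}
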